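\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \R {\mathbb{R}}
\def \C {\mathbb{C}}
\def \F {\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Finite homology $4$-sphere groups can have negative deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract} We construct topological homology $4$-spheres whose
fundamental groups are finite and have no balanced presentation, which answers
a question of Hillman in the topological category.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is devoted to the following theorem.
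\begin{theorem}\label{thm:main}
Infinitely many finite groups of negative deficiency are fundamental groups of
topological homology $4$-spheres.

Specifically, let $\ell$ be an odd prime congruent to $1$, $2$ or $4$ modulo
$7$, and let $G_m = P \rtimes \SL(2,7)$, where $P$ is the direct sum of
$m \ge 1$ copies of a simple $3$-dimensional module over $\F_\ell$. Then $G_m$
is the fundamental group of a topological homology $4$-sphere if and only if
$m \le 4$. The deficiency of $G_3$ is at most $-1$, and that of $G_4$ is at
most $-3$.
\end{theorem}

A \emph{homology $n$-sphere} is a closed manifold with the integral homology of
$S^n$. The \emph{deficiency} of a group is the largest value of $g-r$ over its
presentations with $g$ generators and $r$ relations, and a presentation is
\emph{balanced} if $g=r$. The fundamental group of a homology sphere of
dimension $n>1$ is \emph{superperfect}; that is, its abelianization and its
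Schur multiplier are trivial. Kervaire~\cite{Kervaire69} proved that every
finitely presented superperfect group occurs when $n \ge 5$, and that those
with a balanced presentation occur when $n=4$. Hausmann and
Weinberger~\cite{HW85} found superperfect groups that do not occur when $n=4$.
Hillman~\cite{Hillman02} constructed a homology $4$-sphere group of negative
deficiency and asked whether there is a finite one, and
Livingston~\cite{Livingston05} showed that the deficiency can be arbitrarily
negative. The groups in those two papers are infinite. Our manifolds come from
Freedman's work, and we do not know whether they can be smoothed.

We shall deduce the theorem from a cohomological criterion. Let $G$ be a finite
group, and let $V$ be a simple $kG$-module with dual $V^*$, where $k$ always
denotes an algebraically closed field of positive characteristic. Put
\[ h^i(V) = \dim H^i(G,V), \qquad e(V) = h^0(V)-h^1(V)+h^2(V). \]
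For $\alpha \in H_4(G,\Z)$, the cup product followed by evaluation on $\alpha$
is a pairing $H^2(G,V) \times H^2(G,V^*) \to k$. We write $r_\alpha(V)$ for its
rank, and put
\[ \delta_\alpha(V) = e(V)+e(V^*)-r_\alpha(V). \]
From now on, manifolds are closed, connected, oriented and topological. The
\emph{class} of a $4$-manifold with fundamental group $G$ is the image of its
fundamental class in $H_4(G,\Z)$.

\begin{proposition}\label{prop:crit}
Let $G$ be a finite superperfect group and let $\alpha \in H_4(G,\Z)$.
\begin{enumerate}
\item[(i)] If there is a homology $4$-sphere with fundamental group $G$ and
class $\alpha$, then $\delta_\alpha(V) \le 2\dim V$ for all $k$ and all simple
$kG$-modules $V$.
\item[(ii)] If these inequalities hold, and are strict whenever $V$ is
non-trivial and self-dual, then there is such a homology $4$-sphere.
\end{enumerate}
\end{proposition}

Part (i) is an Euler characteristic estimate of the kind introduced
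in~\cite{HW85}; cup products were used in such estimates by Kirk and
Livingston~\cite{KL05}. The closest precursor of part (ii) is due to Adem and
Hambleton~\cite{AH23}, who also rely on topological surgery. Their upper bound
for the minimal Euler characteristic shows that a finite superperfect group
occurs if $e(V) \le \dim V$ for all $V$. Those inequalities hold for any group
with a balanced presentation, and the point of (ii) is that one of them may
fail for $V$ if there is room to spare for $V^*$. We arrange this by choosing a
coprime action on an abelian group $P$ so as to control the constituents of
$P \wedge P$. That technique was used by Swan~\cite{Swan65} to construct
inefficient groups, and by Holt~\cite{Holt26} to prescribe the Schur multiplier
of a solvable group.

Here are the known results on which the proof depends. In the first
proposition, part (i) is obtained by computing the Euler characteristic of the
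presentation complex with coefficients in $V$; see~\cite{Swan65}. Part (ii)
comes from the Lyndon--Hochschild--Serre spectral sequence. Part (iii) is Tate
duality, combined with the fact that the $2$-period of such a group is
$4$~\cite{Swan60}.

\begin{proposition}\label{prop:coh}
Let $G$ be a finite group and $V$ a simple $kG$-module.
\begin{enumerate}
\item[(i)] If $G$ has deficiency $d$, then $e(V) \le (1-d)\dim V$.
\item[(ii)] Suppose that $G = P \rtimes S$, where $P$ is an abelian
$\ell$-group and $\ell \nmid |S|$. Then
$H_2(G,\Z) \cong H_2(S,\Z) \oplus (P \wedge P)_S$, where the subscript denotes
coinvariants. Furthermore, $H^i(G,V)$ is isomorphic to
$(H^i(P,k) \otimes V)^S$ if $k$ has characteristic $\ell$, and to $H^i(S,V^P)$
otherwise.
\item[(iii)] If $k$ has characteristic $2$ and $G$ has generalized quaternion
Sylow $2$-subgroups, then $h^2(V) = h^1(V^*)$.
\end{enumerate}
\end{proposition}

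Next let $M$ be a $4$-manifold with finite fundamental group $G$, Euler
characteristic $\chi$ and universal cover $\widetilde{M}$. Give
$\Lambda = \Z G$ the involution defined by $\bar g = g^{-1}$. The
$\Lambda$-module $L = \pi_2(M) = H_2(\widetilde{M},\Z)$ is free of finite rank
over $\Z$. It carries the hermitian form
$\lambda(x,y) = \sum_{g \in G} (x \cdot gy)g$, where the dot denotes the
intersection number in $\widetilde{M}$. We have
$\lambda(ax,by) = a\lambda(x,y)\bar b$, and the augmentation of $\lambda(x,y)$
is the intersection number of the images of $x$ and $y$ in $H_2(M,\Z)$. We call
$(x,y)$ a \emph{hyperbolic pair} if $\lambda(x,x)=\lambda(y,y)=0$ and
$\lambda(x,y)=1$, and we use the same term after an extension of scalars.

Part (i) below is Wall's self-intersection formula~\cite[Chap.~5]{Wall99}.
Part (ii) follows from the Lefschetz formula and the $G$-signature
theorem~\cite[\S 14B]{Wall99}, since $G$ acts freely on $\widetilde{M}$. Part
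(iii) is due to Freedman, and a proof is given in~\cite[\S 2.1]{PRT}.

\begin{proposition}\label{prop:top}
\begin{enumerate}
\item[(i)] If $M$ is spin, then each $\lambda(x,x)$ has the form $a + \bar a$
with $a \in \Lambda$.
\item[(ii)] If $M$ has signature $0$, then $L \otimes \R$ is the orthogonal sum
of a positive definite submodule $L^+$ and a negative definite submodule $L^-$,
with $L^\pm \oplus \R \cong (\R G)^{\chi/2}$.
\item[(iii)] If $L$ contains a hyperbolic pair, then $M$ is homeomorphic to a
connected sum $M' \mathbin{\#} (S^2 \times S^2)$.
\end{enumerate}
\end{proposition}

Finally, we need three facts about algebraic groups. They are a Hasse
principle~\cite[\S 7]{Borovoi93}, a consequence of Kneser's vanishing
theorem~\cite[Thm 6.4]{PR94}, and the strong approximation theorem of Kneser
and Platonov~\cite[Thm 7.12]{PR94}. Semisimple groups are understood to be
connected, and $\mathbb{A}_f$ is the ring of finite ad\`eles of $\Q$.

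\begin{proposition}\label{prop:arith}
Let $H$ be a simply connected semisimple group over $\Q$, and let $X$ be a
homogeneous space of $H$ whose geometric stabilizers are simply connected and
semisimple.
\begin{enumerate}
\item[(i)] If $X$ has points over $\R$ and over every $\Q_p$, then it has a
point over $\Q$.
\item[(ii)] For each prime $p$, the group $H(\Q_p)$ has at most one orbit on
$X(\Q_p)$.
\item[(iii)] If no $\Q$-simple factor of $H$ has a compact group of real
points, then $H(\Q)$ is dense in $H(\mathbb{A}_f)$.
\end{enumerate}
\end{proposition}

To prove Proposition~\ref{prop:crit}\,(ii), we start with a manifold whose
Euler characteristic may be too large and remove summands $S^2 \times S^2$ from
it. Sections~\ref{sec:modp}, \ref{sec:padic} and~\ref{sec:int} find the
required hyperbolic pair modulo $p$, over the $p$-adic integers $\Z_p$, and
over $\Z$. Section~\ref{sec:groups} deals with the groups $G_m$.

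\section{The mod $p$ case}\label{sec:modp}
Let $M$ be any $4$-manifold with finite fundamental group $G$ and class
$\alpha$. For a simple $kG$-module $V$, let $\rho(V)$ be the rank of the
pairing
\[ (V^* \otimes L) \times (V \otimes L) \to k, \qquad
(\phi \otimes x, v \otimes y) \mapsto \phi(\lambda(x,y)v). \]
Our first aim is to show that
\begin{equation}\label{eq:rank}
\rho(V) = \chi \dim V - \delta_\alpha(V).
\end{equation}

The cup product pairs $H^2(M,V)$ perfectly with $H^2(M,V^*)$. These spaces
contain $C = H^2(G,V)$ and $D = H^2(G,V^*)$ respectively. Hopf's exact sequence
\[ V \otimes L \to H_2(M,V) \to H_2(G,V) \to 0 \]
shows that Poincar\'e duality identifies the image of $V \otimes L$ with
$D^\perp$. In the same way, it identifies the image of $V^* \otimes L$ with
$C^\perp$. The pairing that defines $\rho(V)$ is the intersection pairing of
these images, so $\rho(V)$ is the rank of the cup product on
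$D^\perp \times C^\perp$. The kernel on the left is $D^\perp \cap C$, of
dimension $h^2(V)-r_\alpha(V)$. Hence
\[ \rho(V) = \dim H^2(M,V) - h^2(V^*) - h^2(V) + r_\alpha(V). \]
For $i=0,1,3,4$, the space $H^i(M,V)$ has dimension $h^0(V)$, $h^1(V)$,
$h^1(V^*)$, $h^0(V^*)$ respectively. The alternating sum of all five dimensions
is $\chi \dim V$, and~\eqref{eq:rank} follows. Since $\rho(V) \ge 0$, and
$\chi=2$ for a homology sphere, this proves Proposition~\ref{prop:crit}\,(i).

Until the end of Section~\ref{sec:int}, we assume the hypotheses of
Proposition~\ref{prop:crit}\,(ii). Call a $4$-manifold \emph{admissible} if it
is spin, with fundamental group $G$, class $\alpha$ and signature $0$.

Admissible manifolds exist. Indeed, in the Atiyah--Hirzebruch spectral sequence
for the spin bordism of $BG$, the differentials leaving $H_4(G,\Z)$ land in
subquotients of $H_2(G,\Z/2)$, $H_1(G,\Z/2)$ and $\Omega_3^{\Spin}$, all of
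which vanish. So $\alpha$ is represented by a map to $BG$ from a smooth spin
$4$-manifold. Surgeries on $0$-spheres and circles make this map an isomorphism
on fundamental groups. By Rokhlin's theorem, connected sum with suitably
oriented $K3$ surfaces then makes the signature zero.

Let $M$ be admissible. Since $G$ is perfect, $H_2(M,\Z)$ is free of rank
$\chi-2$. Its intersection form is even and unimodular of signature zero, so it
is a sum of hyperbolic planes. If $\chi=2$, then $M$ is the required homology
sphere. The manifold $M'$ in Proposition~\ref{prop:top}\,(iii) is again
admissible, and has Euler characteristic $\chi-2$. By induction, it is
therefore enough to assume that $\chi \ge 4$ and to find a hyperbolic pair in
$L$.

Fix $s,t \in H_2(M,\Z)$ with $s \cdot s = t \cdot t = 0$ and $s \cdot t = 1$.
By~\eqref{eq:rank} and our hypotheses, we have
\begin{equation}\label{eq:big}
\rho(V) \ge 2 \dim V, \quad
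\mbox{strictly if $V$ is non-trivial and self-dual.}
\end{equation}

For a ring $B$ with involution, put $I_B = \{a - \bar a : a \in B\}$. The map
$a \mapsto a+\bar a$ is injective on $\Lambda/I_\Lambda$. So, by
Proposition~\ref{prop:top}\,(i), there is a unique map
$q \colon L \to \Lambda/I_\Lambda$ with $\lambda(x,x) = q(x)+\overline{q(x)}$,
and it satisfies
\[ q(x+y) = q(x)+q(y)+\lambda(x,y), \qquad q(ax) = a\,q(x)\,\bar a. \]
If $B$ is $\Z_pG$, or a quotient of $\Lambda$ by an ideal that is invariant
under the involution, then $q$ induces a map $B \otimes_\Lambda L \to B/I_B$
with the same properties.

Now let $p$ be any prime, and let $J$ be the Jacobson radical of $\Z_pG$. The
semisimple ring $\Z_pG/J$ is a quotient of $\Lambda$, and is the product of its
minimal invariant ideals $B$. We shall show that for each $B$ there are
$x_B,y_B \in L$ with
\begin{equation}\label{eq:modp}
\lambda(x_B,y_B) = 1 \ \mbox{ in } B, \qquad q(x_B) = 0 \ \mbox{ in } B/I_B.
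\end{equation}
If $B = \F_p$ belongs to the trivial module, then we take $x_B$ and $y_B$ to be
inverse images of $s$ and $t$. These exist because $H_2(G,\Z)=0$.

For any other $B$, the centre $F$ is either a finite field or a product of two
finite fields interchanged by the involution, and $B = \End_F(U)$ with
$U = F^n$. The involution is adjoint to a non-singular form
$\langle\,,\rangle$ on $U$. This form is hermitian if the involution is
non-trivial on $F$, and is symmetric or skew-symmetric otherwise. Let
$\theta(u,u') \in B$ be the map $v \mapsto \langle v,u' \rangle u$, and write
$B \otimes_\Lambda L = U \otimes_F E$ for an $F$-module $E$. Since the bimodule
endomorphisms of $B$ are scalars, we have
\begin{equation}\label{eq:morita}
\lambda(u \otimes w, u' \otimes w') = b(w,w')\,\theta(u,u')
\end{equation}
for a possibly singular form $b$ on $E$, of the same symmetry type as
$\langle\,,\rangle$.

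A homomorphism $F \to k$ gives a non-trivial simple module $V = k \otimes_F U$
of dimension $n$, and~\eqref{eq:morita} shows that $b$ has rank $\rho(V)$. If
the involution is trivial on $F$, then $V$ is self-dual. So~\eqref{eq:big}
shows that $b$ has rank at least $2n$ in the hermitian case, and at least
$2n+1$ otherwise.

Suppose first that $p$ is odd or that we are in the hermitian case. By the
classification of forms over finite fields, $E$ contains $n$ orthogonal
hyperbolic planes. So there are $w_i,w_i' \in E$, for $1 \le i \le n$, with
$b(w_i,w_j)=0$ and $b(w_i,w_j') = \delta_{ij}$. Choose bases $u_i$ and $u_i'$
of $U$ with $\langle u_i,u_j' \rangle = \delta_{ij}$, and let $x_B$ and $y_B$
be inverse images in $L$ of
\[ \sum_i u_i \otimes w_i \qquad \mbox{and} \qquad \sum_i u_i' \otimes w_i'. \]
In $B$ we have $\lambda(x_B,y_B) = \sum_i \theta(u_i,u_i') = 1$ and
$\lambda(x_B,x_B)=0$. So a representative $a$ of $q(x_B)$ satisfies
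$\bar a = -a$. There is $c \in F$ with $c + \bar c = 1$, and then
$a = ca - \overline{ca} \in I_B$, which gives~\eqref{eq:modp}.

In the remaining case $p=2$ and $\langle\,,\rangle$ is symmetric. Then $\theta$
identifies $B/I_B$ with the symmetric square $\Sym^2 U$, and the rule
$q(ax) = a\,q(x)\,\bar a$ says that $q$ is equivariant for the natural action
of each $a \in B$. Taking $a$ to be a projection onto $Fu$, we find that
$q(u \otimes w)$ is a multiple of $u^2$. Taking $a$ to be arbitrary, we see
that the coefficient is independent of $u$. Thus $q(u \otimes w) = Q(w)u^2$,
where $Q$ is a quadratic form on $E$ with polar form $b$. Since $b$ has rank
greater than $2n$, the quadratic space $E$ contains $n$ orthogonal hyperbolic
planes. We can therefore make the same choices as before, with $Q(w_i)=0$ in
addition. Then~\eqref{eq:modp} holds in this case too.

\section{The $p$-adic case}\label{sec:padic}
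We keep the notation of Section~\ref{sec:modp}, and put $L_p = L \otimes \Z_p$.
We claim that $L_p$ contains a hyperbolic pair whose image in $H_2(M,\Z_p)$ is
$(s,t)$.

For each factor $B$, lift the identity element of $B$ from $\Z_pG/J$ to an
element $\varepsilon_B$ of $\Lambda$. By adding integer multiples of $p$, we
can arrange that $\varepsilon_B$ has augmentation $1$ for the trivial factor
and $0$ for the others. Put $x = \sum_B \varepsilon_B x_B$ and
$y = \sum_B \varepsilon_B y_B$. Then $(x,y)$ has image $(s,t)$ and,
by~\eqref{eq:modp}, the following holds with $j=1$:
\begin{equation}\label{eq:approx}
\lambda(x,y) \in 1+J^j, \qquad
\mbox{$q(x)$ has a representative $c \in J^j$.}
\end{equation}

Suppose that $(x,y)$ is a pair in $L_p$ with image $(s,t)$ that
satisfies~\eqref{eq:approx} for some $j \ge 1$. After multiplying $y$ by an
element of $1+J^j$, we have $\lambda(x,y)=1$. Now put $x' = x-cy$. Then
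\[ q(x') = c - \bar c + c\,q(y)\,\bar c, \]
which has a representative in $J^{2j}$. Also $\lambda(x',y) \in 1+J^j$, so a
second multiplication of $y$ by an element of $1+J^j$ gives $\lambda(x',y)=1$.
The new pair satisfies~\eqref{eq:approx} with $2j$ in place of $j$. It still
has image $(s,t)$, because $s \cdot s = 0$ and $s \cdot t = 1$ imply that $c$
has augmentation $0$ and that both multipliers have augmentation $1$.

On repeating this step, we obtain a sequence converging in $L_p$ to a pair
$(x,y)$ with image $(s,t)$, such that $\lambda(x,x)=0$ and $\lambda(x,y)=1$.
Let $a$ represent $q(y)$. Then $(x,y-ax)$ is a hyperbolic pair, and $a$ has
augmentation $0$ because $t \cdot t=0$. This proves the claim.

\section{The integral case}\label{sec:int}
Write $\Q G = \Q \times A$, where the first factor belongs to the trivial
module. Let $L \otimes \Q = L_0 \oplus L'$ be the corresponding orthogonal
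decomposition. The map to $H_2(M,\Q)$ is zero on $L'$ and is an isomorphism on
$L_0$, so we may regard $s$ and $t$ as elements of $L_0$. The restriction of
$\lambda$ to $L'$ is a non-singular hermitian form over $A$. Let $X$ be the
$\Q$-variety of hyperbolic pairs in $L'$, where $1$ now means the identity
element of $A$. Take the identity component of the isometry group of $L'$, and
let $H$ be the simply connected cover of its derived group.

To check the hypotheses of Proposition~\ref{prop:arith}, we extend scalars to
$\C$ and decompose the form as in~\eqref{eq:morita}. Both $H$ and $X$ become
products, with one factor for each set $\{\psi,\bar\psi\}$, where $\psi$ is a
non-trivial irreducible character of $G$. Let $n = \psi(1)$. By
Proposition~\ref{prop:top}\,(ii), the multiplicity of $\psi$ in $L'$ is
$d = \chi n$. The factor of $H$ is $\SL_d$, $\Spin_d$ or $\Sp_d$, according as
$\psi$ is non-real, orthogonal or symplectic.

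By~\eqref{eq:morita}, a point in the corresponding factor of $X$ is a sequence
$w_1,\ldots,w_n,w_1',\ldots,w_n'$ in the multiplicity space that forms a
standard basis of $n$ orthogonal hyperbolic planes. Since $G$ is perfect, we
have $n \ge 2$, and so $d-2n \ge 4$. Witt's theorem now shows that the factor
of $H$ is transitive on these sequences, with stabilizer $\SL_{d-2n}$,
$\Spin_{d-2n}$ or $\Sp_{d-2n}$. All of these are simply connected and
semisimple.

Over $\R$, the modules $L^+$ and $L^-$ of Proposition~\ref{prop:top}\,(ii) both
contain a copy of $\R G$, because $\chi \ge 4$. So the form is indefinite on
every isotypic component, and no simple factor of $H(\R)$ is compact. Any two
$G$-invariant inner products on $\R G$ are equivariantly isometric, so there
are $v_\pm \in L^\pm$ with $\lambda(v_\pm,v_\pm) = \pm 1$. The elements
$(v_+ + v_-)/\sqrt2$ and $(v_+ - v_-)/\sqrt2$ form a hyperbolic pair, and its
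projection to $L' \otimes \R$ is a point of $X(\R)$.

For each prime $p$, define
\[ \Omega_p = \{ (x,y) \in X(\Q_p) : s+x \in L_p \mbox{ and } t+y \in L_p \}. \]
This set is open in $X(\Q_p)$, and it is non-empty by Section~\ref{sec:padic}.
So Proposition~\ref{prop:arith}\,(i) gives a point $z \in X(\Q)$.

For all but finitely many $p$, the lattice $L_p$ contains $s$, $t$ and both
members of $z$, and is preserved by $H(\Z_p)$. For those primes
$H(\Z_p)z \subseteq \Omega_p$. For the other primes, the orbit $H(\Q_p)z$ meets
$\Omega_p$ by Proposition~\ref{prop:arith}\,(ii). Hence
\[ \{ (h_p) \in H(\mathbb{A}_f) : h_pz \in \Omega_p \mbox{ for all } p \} \]
is a non-empty open set. By Proposition~\ref{prop:arith}\,(iii), it contains an
element $h$ of $H(\Q)$.

Write $hz = (x,y)$. Then $s+x$ and $t+y$ lie in $L \otimes \Q$ and in every
$L_p$, so they lie in $L$. They form a hyperbolic pair, since their projections
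to $L_0$ and to $L'$ do. As explained in Section~\ref{sec:modp}, this
establishes Proposition~\ref{prop:crit}\,(ii).

\section{The groups $G_m$}\label{sec:groups}
Let $S = \SL(2,7)$, which is superperfect of order $336$, and let $\ell$ be as
in Theorem~\ref{thm:main}. Then $\ell \nmid |S|$ and $-7$ is a square modulo
$\ell$. So the two irreducible complex representations of $S$ of degree $3$
give two absolutely simple $\F_\ell S$-modules $U$ and $U^*$, which are not
isomorphic. As in characteristic zero, $\wedge^2 U \cong U^*$, the module
$\Sym^2 U$ is absolutely simple and self-dual of dimension $6$, and $U$ carries
a non-zero invariant symmetric $4$-linear form $\kappa$, the polarization of
Klein's quartic. We use the same names for these modules after extending
scalars.

Let $G = G_m$, and choose the notation so that
$W = \Hom(P,\F_\ell) = U \otimes Z$, where $Z$ is a trivial module of dimension
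$m$. Then
\begin{equation}\label{eq:wedge}
\wedge^2 W \cong (\wedge^2 U \otimes \Sym^2 Z) \oplus
(\Sym^2 U \otimes \wedge^2 Z).
\end{equation}
So neither $P$ nor $P \wedge P$ has a trivial constituent. It follows that $G$
is perfect and, by Proposition~\ref{prop:coh}\,(ii), that it is superperfect.
In particular $\delta_\alpha(k) = 2$ for the trivial module in every
characteristic, and we need only consider non-trivial simple modules $V$.

Suppose first that $k$ has characteristic $p \ne \ell$. We claim that
$e(V)+e(V^*) < 2 \dim V$, so that the conditions of
Proposition~\ref{prop:crit}\,(ii) hold for $V$ whatever $\alpha$ is. If $P$
acts non-trivially, then $V^P=0$, and all of the cohomology of $V$ and $V^*$
vanishes. Otherwise $V$ is an $S$-module and $H^i(G,V) \cong H^i(S,V)$. These
groups vanish unless $p$ is $2$, $3$ or $7$. If $p=2$, then
Proposition~\ref{prop:coh}\,(iii), applied to $S$, gives $e(V)+e(V^*)=0$. If
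$p$ is $3$ or $7$, then a Sylow $p$-subgroup $T$ of $S$ is cyclic. It acts
non-trivially on $V$, since the proper normal subgroups of $S$ are central. So
\[ e(V) \le h^2(V) \le \dim H^2(T,V) \le \dim V^T < \dim V. \]
The same is true for $V^*$, and the claim follows.

Now let $k$ have characteristic $\ell$, and let $\beta$ be the Bockstein
homomorphism. The ring $H^*(P,\F_\ell)$ is the tensor product of the exterior
algebra on $W$, in degree $1$, and the polynomial algebra on $\beta W \cong W$,
in degree $2$. By Proposition~\ref{prop:coh}\,(ii), $h^i(V)$ is the
multiplicity of $V^*$ in $H^i(P,k)$. From~\eqref{eq:wedge} we get the following
values, and all three are zero for the other non-trivial simple modules.
\[
\begin{array}{c|ccc}
V & h^1(V) & h^2(V) & e(V) \\ \hline
U & 0 & m(m+1)/2 & m(m+1)/2 \\
U^* & m & m & 0 \\
\Sym^2 U & 0 & m(m-1)/2 & m(m-1)/2
\end{array}
\]
Thus $e(U)=6$ when $m=3$, and $e(U)=10$ when $m=4$. Since $\dim U = 3$,
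Proposition~\ref{prop:coh}\,(i) gives the stated bounds on the deficiency.
We also have
\[ \delta_\alpha(U) = \delta_\alpha(U^*) = \frac{m(m+1)}{2} - r_\alpha(U),
\qquad \delta_\alpha(\Sym^2 U) = m(m-1) - r_\alpha(\Sym^2 U), \]
where $r_\alpha(U) \le h^2(U^*) = m$.

If $m \ge 5$, then $\delta_\alpha(U) \ge 10 > 2\dim U$ for every $\alpha$, and
$G$ is excluded by Proposition~\ref{prop:crit}\,(i). If $m \le 3$, then
$\delta_0(U)=\delta_0(U^*) \le 6$ and $\delta_0(\Sym^2 U) \le 6 < 12$. As $U$
is not self-dual, Proposition~\ref{prop:crit}\,(ii) applies with $\alpha=0$.

This leaves $m=4$, where we need a class $\alpha$ with $r_\alpha(U)=4$ and
$r_\alpha(\Sym^2 U)>0$. Choose a non-singular symmetric bilinear form
$(\,,)$ and a non-zero linear form $\phi$ on $Z$, and put
\[ \tau(z_1,z_2,z_3) =
2(z_1,z_2)\phi(z_3) - (z_2,z_3)\phi(z_1) - (z_3,z_1)\phi(z_2). \]
Then $\tau$ is symmetric in $z_1$ and $z_2$, and its sum over the cyclic
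permutations of its arguments is zero. Moreover, $\tau(\cdot,\cdot,z)$ vanishes
identically only when $z=0$. For in that event the form $2\phi(z)(\,,)$ has
rank at most $2$, so that $\phi(z)=0$, and then $(z_1,z)\phi(z_1)=0$ for all
$z_1$.

We have $H^4(P,\F_\ell) = \wedge^4 W \oplus (\wedge^2 W \otimes \beta W) \oplus
\Sym^2(\beta W)$. Writing $w_i = u_i \otimes z_i$, define an $S$-invariant
linear form $f$ on this space by
\begin{align*}
f(w_1w_2w_3w_4) &= \kappa(u_1,u_2,u_3,u_4)\det(z_1,z_2,z_3,z_4),\\
f(w_1w_2\,\beta w_3) &= \det(u_1,u_2,u_3)\,\tau(z_1,z_2,z_3),\\
f(\beta w_1\,\beta w_2) &= 0.
\end{align*}
The image of $\beta$ in degree $4$ is spanned by the elements
$\beta w_1\,\beta w_2$ and
\[ \beta(w_1w_2w_3) =
w_2w_3\,\beta w_1 + w_3w_1\,\beta w_2 + w_1w_2\,\beta w_3, \]
and $f$ vanishes on all of them. So $f$ is an element of $H_4(P,\F_\ell)$ with
zero Bockstein. The groups $H_i(P,\Z)$ are annihilated by $\ell$ for $i>0$, and
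hence $f$ is the reduction of a class in $H_4(P,\Z)$. Let $\alpha$ be the image
of that class in $H_4(G,\Z)$.

The ranks $r_\alpha(V)$ can be read off from the form $(a,a') \mapsto f(aa')$
on $H^2(P,k)$. Between the components $\wedge^2 U \otimes \Sym^2 Z$ and
$\beta W \cong U \otimes Z$, this form is $\det \otimes\, \tau$, which has zero
kernel on the right. So $r_\alpha(U)=4$. The elements
$(u \otimes z_1)(u \otimes z_2)$ and $(u \otimes z_3)(u \otimes z_4)$ lie in
the component $\Sym^2 U \otimes \wedge^2 Z$. Their pairing is
$\kappa(u,u,u,u)\det(z_1,z_2,z_3,z_4)$, which is not identically zero, and so
$r_\alpha(\Sym^2 U)>0$. Proposition~\ref{prop:crit}\,(ii) therefore applies to
$G_4$. There are infinitely many choices of $\ell$ by Dirichlet's theorem, and
Theorem~\ref{thm:main} is proved.

\begin{thebibliography}{HW85}
\bibitem[AH23]{AH23} A. Adem and I. Hambleton. Minimal Euler characteristics
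for even-dimensional manifolds with finite fundamental group. \emph{Forum Math.
Sigma}, 11:e24, 2023.

\bibitem[Bor93]{Borovoi93} M. V. Borovoi. Abelianization of the second
nonabelian Galois cohomology. \emph{Duke Math. J.}, 72:217--239, 1993.

\bibitem[HW85]{HW85} J.-C. Hausmann and S. Weinberger. Caract\'eristiques
d'Euler et groupes fondamentaux des vari\'et\'es de dimension $4$.
\emph{Comment. Math. Helv.}, 60:139--144, 1985.

\bibitem[Hil02]{Hillman02} J. A. Hillman. An homology $4$-sphere group with
negative deficiency. \emph{Enseign. Math. (2)}, 48:259--262, 2002.

\bibitem[Hol26]{Holt26} D. F. Holt. Finite abelian groups are Schur multipliers
of finite solvable groups. arXiv preprint, October 2026.

\bibitem[Ker69]{Kervaire69} M. A. Kervaire. Smooth homology spheres and their
fundamental groups. \emph{Trans. Amer. Math. Soc.}, 144:67--72, 1969.

\bibitem[KL05]{KL05} P. Kirk and C. Livingston. The Hausmann--Weinberger
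$4$-manifold invariant of abelian groups. \emph{Proc. Amer. Math. Soc.},
133:1537--1546, 2005.

\bibitem[Liv05]{Livingston05} C. Livingston. Four-manifolds with large negative
deficiency. \emph{Math. Proc. Cambridge Philos. Soc.}, 138:107--115, 2005.

\bibitem[PR94]{PR94} V. Platonov and A. Rapinchuk. \emph{Algebraic Groups and
Number Theory}. Academic Press, 1994.

\bibitem[PRT]{PRT} M. Powell, A. Ray and P. Teichner. The $4$-dimensional disc
embedding theorem and dual spheres. arXiv:2006.05209.

\bibitem[Swa60]{Swan60} R. G. Swan. The $p$-period of a finite group.
\emph{Illinois J. Math.}, 4:341--346, 1960.

\bibitem[Swa65]{Swan65} R. G. Swan. Minimal resolutions for finite groups.
\emph{Topology}, 4:193--208, 1965.

\bibitem[Wal99]{Wall99} C. T. C. Wall. \emph{Surgery on Compact Manifolds}.
Second edition, Amer. Math. Soc., 1999.
\end{thebibliography}
\end{document}
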